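# A short proof of the stable limit theorems for tree and clique counts in the age-dependent random connection model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch and Owada proved Poisson, Fréchet and stable limit theorems for tree and clique counts in the age-dependent random connection model. We give a short, self-contained proof of all these theorems in their full parameter range. The proof treats the mark of a vertex as a time variable and never enumerates overlapping copies of a subgraph. It also covers the 1-stable boundary case, which they left open.

## 1. The theorem

Fix $\beta>0$ and $\gamma\in(0,1)$. Let $\mathcal P$ be a unit-intensity Poisson process on $\mathbb T=\mathbb R\times(0,1]$. The second coordinate of a point is its *mark*, and almost surely all marks are distinct. The age-dependent random connection model [2] is the directed graph on $\mathcal P$ with edges
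$$
(y,v)\to(x,u)\quad\Longleftrightarrow\quad v>u\ \text{ and }\ |x-y|\le \beta u^{-\gamma}v^{\gamma-1}.
$$

We consider two kinds of pattern $H$. Each defines a *score* $\xi(p)$ for $p\in\mathbb T$, and an exponent $\theta$.

* **Spiders.** $H$ consists of $\ell\ge1$ paths with $k_1,\dots,k_\ell\ge1$ edges, directed towards a common root and otherwise disjoint. The score $\xi(p)$ is the number of injective homomorphisms from $H$ to the graph on $\mathcal P\cup\{p\}$ that send the root to $p$. Put $\theta=\ell\gamma$.
* **Cliques.** $H$ is the complete graph on $k\ge3$ vertices. The score $\xi(p)$ is the number of $k$-cliques in $\mathcal P\cup\{p\}$ whose vertex of lowest mark is $p$. Put $\theta=\gamma$.

Spiders are exactly the trees to which the limit theorems of Hirsch and Owada [5] apply. Counting cliques as ordered tuples, as they do, multiplies $\xi$ by a constant that cancels in the theorem.

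Let $\mathcal P_n=\mathcal P\cap([0,n]\times(0,1])$, and set
$$
T_n=\sum_{P\in\mathcal P_n}\xi(P),\qquad \mu(u)=\mathbb E\,\xi(0,u),\qquad a_n=\mu(1/n),\qquad c_n=n\int_{1/n}^1\mu(u)\,du .
$$
Let $\kappa$ be the measure on $(0,\infty]$ with $\kappa((y,\infty])=y^{-1/\theta}$.

**Theorem 1.** *Let $H$ be a spider or a clique with $\theta>1/2$, and let $n\to\infty$.*

**(a)** *The point process $\sum_{P\in\mathcal P_n}\delta_{\xi(P)/a_n}$ on $(0,\infty]$ converges in distribution, in the vague topology, to a Poisson process with intensity $\kappa$. Moreover,*
$$
\mathbb P\Big(\max_{P\in\mathcal P_n}\xi(P)\le a_ny\Big)\to\exp(-y^{-1/\theta}),\qquad y>0 .
$$

**(b)** *The variable $(T_n-d_n)/a_n$ converges in distribution to the $1/\theta$-stable law with characteristic function*
$$
t\mapsto\exp\int_0^\infty\big(e^{itx}-1-itx\chi(x)\big)\,\kappa(dx),
$$
*where*
$$
(d_n,\chi)=\begin{cases}(\mathbb ET_n,\ 1)&\text{if }\theta<1,\\ (c_n,\ \mathbf 1_{(0,1)})&\text{if }\theta=1,\\ (0,\ 0)&\text{if }\theta>1.\end{cases}
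$$

### Previous work

Hirsch and Juhász [3] proved the stable limit for the edge count. Hirsch and Owada proved Theorem 1, except for part (b) at $\theta=1$. See [5, Theorems 2.4, 2.6, 3.3, 3.5 and Corollaries 2.5, 3.4]. Later papers treat the Gaussian regime $\theta<1/2$ [4], and stars and cliques in hyperbolic random graphs [6].

To my knowledge, the proof in [5] is the only earlier proof of these theorems. It expands the variance of one score, and then the covariance of two scores, over pairs of overlapping copies of $H$. The resulting multiple integrals are bounded case by case, separately for trees and for cliques.

### What is new

The main contribution is the proof. Its only input about $H$, apart from an elementary locality property, is that the $L^1$ and $L^2$ norms of a *single* score have the same asymptotics (Proposition 4). Three arguments replace the overlap calculations.

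1. A spider count is at most a product of path counts, and its mean is exactly the product of their means. Hölder's inequality therefore reduces spiders to paths, which satisfy a one-step recursion.
2. A clique count is bounded above by a sum that obeys a law of large numbers. Fatou's lemma gives the matching lower bound on its mean.
3. A score depends only on points of larger mark. The Itô isometry and Minkowski's inequality then control the sum of all scores. We only have to compare roots of equal mark, and their scores are independent when the roots are far apart.

The case $\theta=1$ is new and needs no extra work. The auxiliary results of [5] on variance rates and on means of trees other than spiders are neither used nor reproved.

Several ideas are borrowed. Replacing a score by a function of its mark is the strategy of [3, 5]; see [1] for related results on large degrees. The mean of the path count is computed in [5]. Counting a clique from its highest vertex, whose out-neighbours are typically all adjacent to the root, is also from [5], as is the scaling used there. Lemma 2 is classical, and Lemma 3 is an inequality of Rosenthal type [9]. The series for the limit is that of LePage, Woodroofe and Zinn [8]. Everything we need from these sources is proved below.

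### Preliminaries

Write $\|\cdot\|_r$ for the $L^r(\mathbb P)$ norm, $1\le r<\infty$, and put $L(u)=1+\log(1/u)$. The symbol $\sim$ refers to $u\downarrow0$.

We use the Mecke formula [7, Chapter 4]: for measurable $F\ge0$,
$$
\mathbb E\sum_{\substack{P_1,\dots,P_j\in\mathcal P\\ \text{distinct}}}F(P_1,\dots,P_j;\mathcal P)=\int_{\mathbb T^j}\mathbb E F(p_1,\dots,p_j;\mathcal P\cup\{p_1,\dots,p_j\})\,dp_1\cdots dp_j .
$$

The sets $\mathrm{In}(p)=\{q\in\mathbb T:q\to p\}$ and $\mathrm{Out}(p)=\{q\in\mathbb T:p\to q\}$ have areas
$$
|\mathrm{In}(x,u)|=\frac{2\beta}{\gamma}(u^{-\gamma}-1),\qquad |\mathrm{Out}(x,u)|=\frac{2\beta}{1-\gamma}. \tag{1}
$$

An edge whose two marks are at least $u$ has spatial length at most $\beta/u$. Put $R=\beta|V(H)|$. Then we have:

**Locality.** *The score $\xi(x,u)$ depends only on the points of $\mathcal P$ in $[x-R/u,\,x+R/u]\times(u,1]$, and is at most a fixed power of their number.*

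In particular, $\|\xi(x,u)\|_r$ is bounded on $u\ge\varepsilon$ for each $r$ and each $\varepsilon>0$. By stationarity it does not depend on $x$.

## 2. Two lemmas on predictable sums

Call a measurable random field $f(p)=f(p;\mathcal P)$ *predictable* if $f(x,u)$ depends on $\mathcal P$ only through the points with mark greater than $u$. Write $S(f)=\sum_{P\in\mathcal P}f(P)$. Adding $p$ to $\mathcal P$ does not change $f(p)$, so the Mecke formula gives
$$
\mathbb E S(f)=\int\mathbb Ef(p)\,dp \tag{2}
$$
whenever $f\ge0$ or $\int\mathbb E|f|<\infty$.

Call a predictable field *admissible* if it vanishes outside a deterministic set $A$ of finite area and $\sup_p\|f(p)\|_r<\infty$ for every $r$. Then $\int|f|$ has all moments, by Minkowski's inequality. So does $S(|f|)$, by (2) and the bound $S(|f|)^r\le \#(\mathcal P\cap A)^{2r}+S(|f|^{2r})$. Hence all expectations in this section are finite.

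**Lemma 2 (Itô isometry).** *If $f$ is admissible, then*
$$
\Big\|S(f)-\int f\Big\|_2^2=\int\|f(p)\|_2^2\,dp .
$$

*Proof.* Consider the signed measure $\eta=\sum_Pf(P)\delta_P-f(p)\,dp$, and let $M_u=\eta(\mathbb R\times(u,1])$. Split the double integral $M_0^2=\iint d\eta\,d\eta$ according to whether the two marks are equal. This gives
$$
M_0^2=S(f^2)+2\int M_u\,\eta(d(x,u)).
$$
The field $M_uf(x,u)$ is predictable, so the last integral has mean zero by (2). Take expectations. ∎

By symmetry, (2) and Lemma 2 also hold for fields that depend only on points of *smaller* mark.

**Lemma 3.** *Let $f\ge0$ be admissible and $r\ge1$. Put $I=\int\|f(p)\|_r\,dp$ and $b=\sup_p\|f(p)\|_r$, and suppose $I>0$. Then*
$$
\|S(f)\|_r\le I\big(1+\sqrt{b/I}\,\big)^r .
$$

*Proof.* Put
$$
\delta=\sqrt{b/I},\qquad Y_t=\delta I+\sum_{(X,U)\in\mathcal P,\ U>t}f(X,U),\qquad \rho(t)=\|Y_t\|_r .
$$
Then $\rho\ge\delta I>0$, and so $b=\delta^2I\le\delta\rho$. Write $Y_t^r-Y_1^r$ as the sum of its jumps and apply (2):
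$$
\rho(t)^r=(\delta I)^r+\int_t^1\!\!\int_{\mathbb R}\mathbb E\big[(Y_u+f(x,u))^r-Y_u^r\big]\,dx\,du .
$$
By the mean value theorem and Hölder's inequality, the integrand is at most
$$
r\|f(x,u)\|_r\,(\rho(u)+b)^{r-1}\le r\rho(u)^{r-1}(1+\delta)^{r-1}\|f(x,u)\|_r .
$$
Thus $\rho$ is absolutely continuous, and $-\rho'(u)\le(1+\delta)^{r-1}\int\|f(x,u)\|_r\,dx$ almost everywhere. Integrating over $u$ gives
$$
\|S(f)\|_r\le\rho(0)\le\delta I+(1+\delta)^{r-1}I\le(1+\delta)^rI.\qquad∎
$$

## 3. A single score

**Proposition 4.** *For every spider or clique and every $\gamma\in(0,1)$, there is $c>0$ such that*
$$
\mu(u)\sim\|\xi(0,u)\|_2\sim c\,u^{-\theta}L(u)^m .
$$
*Here $m=\sum_i(k_i-1)$ for spiders and $m=0$ for cliques.*

Since $\mu(u)\le\|\xi(0,u)\|_2$, it suffices to bound the mean from below and the $L^2$ norm from above.

### Proof for spiders

Let $N_j(p)$ be the number of directed paths with $j$ edges that end at $p$. Marks decrease along edges, so a directed walk cannot repeat a vertex. Hence
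$$
N_0=1,\qquad N_j(p)=S\big(\mathbf 1_{\mathrm{In}(p)}N_{j-1}\big).
$$
The field on the right is admissible by locality. Define
$$
h_0=1,\qquad h_j(u)=\frac{(2\beta)^j}{\gamma\,(j-1)!}\,u^{-\gamma}L(u)^{j-1}\quad(j\ge1).
$$
We show by induction on $j$ that
$$
\|N_j(0,u)\|_r\sim h_j(u)\qquad\text{for every }r\ge1. \tag{3}
$$

The case $j=0$ is trivial. For $j\ge1$, the quantities in Lemma 3 for the field $\mathbf 1_{\mathrm{In}(0,u)}N_{j-1}$ satisfy
$$
I=2\beta u^{-\gamma}\int_u^1v^{\gamma-1}\|N_{j-1}(0,v)\|_r\,dv\sim h_j(u),\qquad b=O(h_{j-1}(u))=o(I).
$$
For $j=1$ this is (1). For $j\ge2$ it follows from the induction hypothesis, because $h_{j-1}$ is decreasing and
$$
\int_u^1L(v)^{j-2}\,\frac{dv}v\sim\frac{L(u)^{j-1}}{j-1}\to\infty .
$$
Lemma 3 now gives the upper bound in (3). For $r=1$ we have $\mathbb EN_j(0,u)=I$ by (2), and this gives the lower bound for every $r$.

Now let $H$ be a spider. By the Mecke formula, $\mu(u)$ is the volume of the set of placements in $\mathbb T$ of the non-root vertices that realise all edges of $H$. This set is a product over the legs, so
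$$
\mu(u)=\prod_{i=1}^\ell\mathbb EN_{k_i}(0,u)\sim\prod_{i=1}^\ell h_{k_i}(u).
$$
Dropping injectivity gives $\xi\le\prod_iN_{k_i}$. By Hölder's inequality and (3),
$$
\|\xi(0,u)\|_2\le\prod_{i=1}^\ell\|N_{k_i}(0,u)\|_{2\ell}\sim\prod_{i=1}^\ell h_{k_i}(u).\qquad∎
$$

### Proof for cliques

Let $g(q)$ be the number of $(k-2)$-cliques in $\mathcal P\cap\mathrm{Out}(q)$. It depends only on points with smaller mark than $q$.

The map $(z,t)\mapsto(v(z-y),\,t/v)$ sends $\mathrm{Out}(y,v)$ onto $\mathrm{Out}(0,1)$ and preserves both area and edges. So the law of $g(q)$ does not depend on $q$. It has all moments by (1). Its mean $\bar g$ is positive, because any $k-2$ points of $\mathcal P$ in $[0,\beta]\times(0,1)$ form a clique in $\mathrm{Out}(0,1)$. We prove the proposition with $c=2\beta\bar g/\gamma$.

Let $A=\mathrm{In}(0,u)$. Its section at mark $v>u$ is $[-w,w]$, where $w=\beta u^{-\gamma}v^{\gamma-1}$. For fixed $v$, we have $w\to\infty$ as $u\downarrow0$. Sorting cliques by their vertex $Q$ of highest mark gives
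$$
\sum_{Q\in\mathcal P\cap A}g(Q)\,\mathbf 1\{\mathcal P\cap\mathrm{Out}(Q)\subset A\}\ \le\ \xi(0,u)\ \le\ \sum_{Q\in\mathcal P\cap A}g(Q). \tag{4}
$$

*Upper bound.* By Lemma 2, with the order of marks reversed, the right side of (4) differs from $\int_Ag$ by $O(|A|^{1/2})=o(u^{-\gamma})$ in $L^2$. Minkowski's inequality then gives
$$
u^\gamma\|\xi(0,u)\|_2\le o(1)+2\beta\int_u^1v^{\gamma-1}\Big\|\frac1{2w}\int_{-w}^wg(y,v)\,dy\Big\|_2\,dv .
$$
The norm inside the integral is at most $\|g(0,1)\|_2$. For fixed $v$ it tends to $\bar g$, by the mean ergodic theorem for horizontal shifts of $\mathcal P$. (Directly: approximate $g(0,v)$ in $L^2$ by a function of the points in a bounded strip, whose shift average has variance $O(1/w)$.) Dominated convergence gives $\limsup u^\gamma\|\xi(0,u)\|_2\le c$.

*Lower bound.* Apply (2) to the left side of (4), write $q=(sw,v)$, and shift horizontally by $-sw$. This gives
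$$
u^\gamma\mu(u)\ge\beta\int_u^1\!\!\int_{-1}^1v^{\gamma-1}\,\mathbb E\big[g(0,v)\,\mathbf 1\{\mathcal P\cap\mathrm{Out}(0,v)\subset\mathrm{In}(-sw,u)\}\big]\,ds\,dv .
$$
Fix $v$ and $|s|<1$. A point $(z,t)$ with $t<v$ lies in $\mathrm{In}(-sw,u)$ as soon as $u<t$ and $|z|\le(1-|s|)w$, because then
$$
|z+sw|\le w\le\beta u^{-\gamma}t^{\gamma-1}.
$$
The set $\mathcal P\cap\mathrm{Out}(0,v)$ is almost surely finite, so the indicator tends to $1$ almost surely. Fatou's lemma gives $\liminf u^\gamma\mu(u)\ge c$. ∎

## 4. Proof of Theorem 1

From here on we use only stationarity, locality and Proposition 4, so spiders and cliques are treated together. Define the predictable error field and its norm by
$$
f_n(x,u)=\frac{\xi(x,u)}{a_n}-(nu)^{-\theta},\qquad e_n(s)=\|f_n(0,s/n)\|_2\quad(0<s\le n),
$$
and put $e_n(s)=0$ for $s>n$.

By Proposition 4, for each fixed $s>0$ both the mean and the $L^2$ norm of $\xi(0,s/n)/a_n$ tend to $s^{-\theta}$. So this variable tends to $s^{-\theta}$ in $L^2$.

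Proposition 4 and locality also give $\|\xi(0,u)\|_2\le Cu^{-\theta}L(u)^m$ on all of $(0,1]$. Since $L(s/n)\le L(1/n)L(s\wedge1)$, for large $n$ we get
$$
\frac{\mu(s/n)}{a_n}\le\frac{\|\xi(0,s/n)\|_2}{a_n}\le C's^{-\theta}L(s\wedge1)^m,\qquad 0<s\le n. \tag{5}
$$
Therefore
$$
e_n(s)\to0\ \text{ for every }s>0,\qquad e_n(s)\le C''s^{-\theta}\ \text{ for }s\ge1. \tag{6}
$$

**Step 1: every error is small.** Let $\Delta_n=\max_{P\in\mathcal P_n}|f_n(P)|$, with $\max\emptyset=0$. By (2) and Chebyshev's inequality, for every $\varepsilon>0$,
$$
\mathbb P(\Delta_n>\varepsilon)\le n\int_0^1\mathbb P(|f_n(0,u)|>\varepsilon)\,du\le\int_0^\infty\Big(1\wedge\frac{e_n(s)^2}{\varepsilon^2}\Big)\,ds .
$$
This tends to $0$ by (6) and dominated convergence, since $2\theta>1$.

**Step 2: the centred sum of errors is small.** Let $F_n=f_n\mathbf 1_{[0,n]\times(1/n,1]}$, which is admissible. By (2),
$$
S(F_n)-\mathbb ES(F_n)=\Big(S(F_n)-\int F_n\Big)+\int_{1/n}^1G_n(u)\,du,
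$$
where
$$
G_n(u)=\int_0^n\big(f_n(x,u)-\mathbb Ef_n(x,u)\big)\,dx .
$$
By locality, $f_n(x,u)$ and $f_n(x',u)$ are independent when $|x-x'|>2R/u$. Their covariance is always at most $e_n(nu)^2$. Hence
$$
\|G_n(u)\|_2^2\le \frac{4Rn}{u}\,e_n(nu)^2 .
$$
Apply Lemma 2 to the first term of the decomposition and Minkowski's inequality to the second. With $s=nu$, this gives
$$
\|S(F_n)-\mathbb ES(F_n)\|_2\le\Big(\int_1^\infty e_n(s)^2\,ds\Big)^{1/2}+2\sqrt R\int_1^\infty\frac{e_n(s)}{\sqrt s}\,ds .
$$
Both integrals tend to $0$ by (6) and dominated convergence, again because $\theta>1/2$.

**Step 3: part (a).** Let $\Gamma_1<\Gamma_2<\cdots$ be a unit-rate Poisson process on $(0,\infty)$. The points $\Gamma_i^{-\theta}$ form a Poisson process with intensity $\kappa$, and
$$
\{nU:(X,U)\in\mathcal P_n\}\ \overset{d}{=}\ \{\Gamma_i:\Gamma_i\le n\}. \tag{7}
$$

Let $\varphi$ be continuous with compact support in $(0,\infty]$, and put $\varphi(0)=0$. Then $\varphi$ vanishes on some interval $[0,2\varepsilon]$ and is uniformly continuous on $[0,\infty)$, with modulus $\omega$. On the event $\Delta_n\le\varepsilon$,
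$$
\sum_{P=(X,U)\in\mathcal P_n}\big|\varphi(\xi(P)/a_n)-\varphi((nU)^{-\theta})\big|\le\omega(\Delta_n)\cdot\#\{(X,U)\in\mathcal P_n:nU<\varepsilon^{-1/\theta}\}.
$$
The count on the right has mean at most $\varepsilon^{-1/\theta}$, so the right side tends to $0$ in probability by Step 1. With (7) we obtain
$$
\sum_{P\in\mathcal P_n}\varphi(\xi(P)/a_n)\Rightarrow\sum_i\varphi(\Gamma_i^{-\theta}).
$$
As $\varphi$ is arbitrary, this is the point process convergence.

Similarly, $\max_{\mathcal P_n}\xi(P)/a_n$ is within $\Delta_n$ of $\max_{\mathcal P_n}(nU)^{-\theta}$. It therefore converges in distribution to $\Gamma_1^{-\theta}$, and $\mathbb P(\Gamma_1^{-\theta}\le y)=\exp(-y^{-1/\theta})$.

**Step 4: part (b).** By (2), $\mathbb ES(F_n)=c_n/a_n-\int_1^ns^{-\theta}ds$. Hence
$$
\frac{T_n-c_n}{a_n}=\Big[\sum_{(X,U)\in\mathcal P_n}(nU)^{-\theta}-\int_1^ns^{-\theta}ds\Big]+\big[S(F_n)-\mathbb ES(F_n)\big]+\sum_{\substack{(X,U)\in\mathcal P_n\\ U\le1/n}}f_n(X,U).
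$$
The second term tends to $0$ in probability by Step 2. So does the third, since it is bounded in absolute value by $\Delta_n$ times a Poisson variable of mean $1$. By (7), the first term has the law of
$$
Z_n=\sum_{\Gamma_i\le n}\Gamma_i^{-\theta}-\int_1^ns^{-\theta}ds .
$$
For $n'>n$, the increment $Z_{n'}-Z_n$ has mean $0$ and variance $\int_n^{n'}s^{-2\theta}ds$. So $Z_n$ converges in probability to a variable $Z$, and
$$
(T_n-c_n)/a_n\Rightarrow Z\qquad\text{for every }\theta>1/2 .
$$
The compound Poisson formula and the substitution $x=s^{-\theta}$ give
$$
\begin{aligned}
\mathbb Ee^{itZ}&=\lim_{n\to\infty}\exp\int_0^n\big(e^{its^{-\theta}}-1-its^{-\theta}\mathbf 1_{\{s>1\}}\big)\,ds\\
&=\exp\int_0^\infty\big(e^{itx}-1-itx\mathbf 1_{\{x<1\}}\big)\,\kappa(dx).
\end{aligned}
$$
This proves (b) for $\theta=1$.

In the other two cases only the centring changes. By (5) and dominated convergence,
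$$
\frac{\mathbb ET_n-c_n}{a_n}=\int_0^1\frac{\mu(s/n)}{a_n}\,ds\ \to\ \int_0^1s^{-\theta}ds=\int_1^\infty x\,\kappa(dx)\qquad\text{if }\theta<1,
$$
$$
\frac{c_n}{a_n}=\int_1^n\frac{\mu(s/n)}{a_n}\,ds\ \to\ \int_1^\infty s^{-\theta}ds=\int_0^1x\,\kappa(dx)\qquad\text{if }\theta>1.
$$
Subtracting the first limit from $Z$ gives the law with $\chi=1$. Adding the second limit to $Z$ gives the law with $\chi=0$. ∎

**Remark (joint convergence).** Each statistic in Steps 3 and 4 differs from a function of the rescaled marks in (7) by a term that tends to $0$ in probability. Evaluated at $\{\Gamma_i:\Gamma_i\le n\}$, these functions converge in probability. Hence the normalised point process, maximum and sum converge jointly. They also converge jointly over any finite family of spiders and cliques with $\theta>1/2$, with all limits built from the same sequence $(\Gamma_i)$.
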